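# Global Stability of Gapless Paired States in Mixed-Geometry Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the mean-field energy of the honeycomb-triangular attractive Hubbard model over arbitrary, site-dependent pairing fields. For a heavy down-spin component, or at strong attraction, we prove that the uniform incomplete-breached-pair state is the unique ground state in open regions of the phase diagram. These regions contain states with one and with two Fermi surfaces, and continuous Lifshitz transitions between them. An explicit criterion marks where finite-momentum pairing takes over. Two further results hold at every coupling. On one line of the phase diagram, no pairing field can move or gap the Fermi surface. Off this line, a uniform paired ground state cannot pass continuously from a $K$-centered to a $\Gamma$-centered Fermi surface.

---

A superfluid with unequal spin populations has to accommodate its excess particles. In the Sarma or breached-pair state they fill a Fermi sea inside a uniform condensate [1]. In the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state the condensate is modulated instead [2]. The uniform option is fragile. With contact interactions in the continuum, its version with two Fermi surfaces is unstable [3]. Momentum-dependent interactions [4] or a second band [5] can make it a local or global minimum among uniform states. That does not exclude stripes, vortex lattices or other textures.

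Kim, Lehikoinen and Törmä proposed placing the two spins on different lattices [6]. Minimizing numerically over a uniform order parameter, they found incomplete-breached-pair (iBP) states with several Fermi surface topologies. Sarjonen and Törmä added a plane-wave ansatz and a nearest-neighbor attraction, and found a large FFLO region [7]. Other multiband lattices also support modulated pairing [8]. The proofs of translation invariance known to us concern spin-balanced systems [9,10]. Here we remove the ansatz and prove that iBP states survive competition with every pairing field.

We use the model and mean-field decoupling of Ref. [6]. Up spins hop with amplitude $t_\uparrow>0$ on a honeycomb lattice with sublattices $A$ and $B$. Down spins hop with amplitude $t_\downarrow>0$ on the triangular lattice $A$, where the attraction $U$ acts. In the basis $(a_\uparrow,b_\uparrow,a_\downarrow^\dagger)$, the Bogoliubov-de Gennes operator and the zero-temperature grand potential are, up to a constant,

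$$
H=\begin{pmatrix}\epsilon_a&t_\uparrow h&\Delta\\ t_\uparrow h^\dagger&\epsilon_b&0\\ \Delta^\dagger&0&Y\end{pmatrix},\qquad
\Omega[\Delta]=\frac{\operatorname{tr}|\Delta|^2}{U}-\frac12\operatorname{tr}|H| . \tag{1}
$$

Here $\epsilon_{a,b}=\mp\tilde\epsilon/2-\mu_\uparrow$, with $\tilde\epsilon$ the sublattice offset, and $Y=t_\downarrow x+\mu_\downarrow$. The unit hopping $h$ from $B$ to $A$ gives

$$
x=hh^\dagger=3+2\sum_{j=1}^3\cos(k\cdot a_j)\in[0,9],
$$

where $\pm a_j$ are the six shortest lattice vectors. We write $\operatorname{tr}$ for the trace per unit cell, $\|A\|^2=\operatorname{tr}A^\dagger A$, and $\langle\cdot\rangle$ for the Brillouin-zone average.

The field $\Delta_i$ is any periodic complex function, with arbitrarily large period. A field on an $L\times L$ sample differs from its periodic continuation by $O(1/L)$ in $\Omega$, because only $O(L)$ bonds change. Incommensurate and phase-separated states are therefore included.

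For uniform $\Delta>0$, the Fermi surfaces are the level sets of $x$ on which

$$
-\det H=(t_\uparrow^2x-\epsilon_a\epsilon_b)(t_\downarrow x+\mu_\downarrow)+\epsilon_b\Delta^2=0 . \tag{2}
$$

A root in $(0,1)$ gives $K$-centered pockets, and a root in $(1,9)$ gives a $\Gamma$-centered curve. The van Hove singularity is at $x=1$.

At $\epsilon_b=0$ the pairing field drops out of Eq. (2). This remains true without translation invariance.

**Theorem 1.** *Let $\epsilon_b=0$. For every periodic $\Delta$, away from the Dirac points, $H$ has a zero mode at exactly the folded momenta at which $Y=0$. The polarization $n_\uparrow-n_\downarrow$ is independent of $\Delta$. If also $\epsilon_a=0$, replacing $Y$ by $|Y|$ cannot decrease $\operatorname{tr}|H|$, and leaves it unchanged for uniform $\Delta$.*

For the first part, let $T$ be the up-spin block of $H$. Its inverse has a vanishing $AA$ block when $\epsilon_b=0$. The Schur complement of $T$ is therefore $Y$ itself, so $H$ is congruent to $T\oplus Y$. The two operators have equal numbers of zero and of negative eigenvalues, and the latter number per cell is $1+n_\uparrow-n_\downarrow$. The last statement is proved in the Supplemental Material.

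Every pairing texture on this line is thus gapless for $-9t_\downarrow<\mu_\downarrow<0$. Take the parameters of Ref. [6], namely $U=5$, $t_\uparrow=t_\downarrow=1$ and $\tilde\epsilon=0$. We show below that the normal state is unstable at $\mu_\uparrow=0$ for $\mu_\downarrow$ near $-1$. The unrestricted ground state there is both paired and gapless.

We now identify the ground state itself. Set $\tilde\epsilon=0$, measure energies in units of $U$, and define

$$
t=\frac{t_\uparrow}{U},\qquad \tau=\frac{t_\downarrow}{U},\qquad
m=-\frac{\mu_\uparrow+\mu_\downarrow}{t_\downarrow},\qquad
\beta=\frac{\mu_\uparrow U^2}{t_\uparrow^2t_\downarrow}.
$$

For $t<t_c=\langle x^{-1/2}\rangle/2$, the gap equation at $\tau=\mu_\uparrow=0$,

$$
\big\langle(t^2x+\rho_*^2)^{-1/2}\big\rangle=2,
$$

has a unique solution $\rho_*>0$. Jensen's inequality gives $t_c\ge1/\sqrt{12}$. Introduce

$$
z=\frac{x}{t^2x+\rho_*^2},\qquad
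\Phi(q)=\big\langle z(k+q)\,|x(k)-m|\big\rangle,\qquad
J=\inf_{q\ne0}\frac{\Phi(0)-\Phi(q)}{9-x(q)} . \tag{3}
$$

Write $\Delta_i=\rho_iu_i$ with $\rho_i\ge0$ and $|u_i|=1$. The Fourier coefficients of $u$ satisfy $\sum_q|\hat u_q|^2=1$. Its mean-square gradient is

$$
\mathcal D=\sum_{j=1}^3\operatorname{tr}|u_{i+a_j}-u_i|^2=\sum_q|\hat u_q|^2\,[9-x(q)] .
$$

Let $\rho_0\ge0$ minimize $\Omega$ among uniform fields.

**Theorem 2.** *Fix a compact set $\mathcal P\subset[0,t_c)\times\mathbb R$ and a number $\eta>0$. There are $c,\tau_0>0$ with the following property. If $(t,m)\in\mathcal P$, $t>0$, $0<\tau\le\tau_0$ and $\beta=0$, then $\rho_0>0$ and every periodic field obeys*

$$
\Omega[\Delta]-\Omega[\rho_0]\ \ge\ c\,\|\rho-\rho_0\|^2+\frac{t^2\tau}{2}\Big\{\sum_q|\hat u_q|^2\,[\Phi(0)-\Phi(q)]-\eta\,\mathcal D\Big\}. \tag{4}
$$

*If $\mathcal P$ avoids $m=0,1,9$, the same holds for all $|\beta|\le\tau_0$. For a plane wave $\Delta_i=\rho_0e^{iq\cdot r_i}$, the left side equals $\frac12t^2\tau[\Phi(0)-\Phi(q)+o(1)]$ as $\tau,\beta\to0$.*

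The error in Eq. (4) is proportional to $\mathcal D$, so the conclusion is exact at finite $\tau$. If $J>0$ on $\mathcal P$, choose $\eta<\min J$. Then **the uniform state is the unique ground state, up to a global phase, and its superfluid stiffness is positive.** If $J<0$, a plane wave has lower energy for small $\tau$ and $\beta$. The criterion is therefore sharp in this limit.

The sign of $J$ can be found by hand. We prove that $J>0$ in each of the following cases:

1. Any $t<t_c$, with $m$ below a positive threshold that depends on $t$.
2. $U\ge5t_\uparrow$, with $m\le6/5$.
3. $m<m_c$, with $t$ small. Here $m_c$ is the unique zero of $\langle(x-3)|x-m|\rangle$, and $\sqrt6\le m_c\le9-\sqrt6$.

Case 2 includes the coupling $U=5t_\uparrow$ of Ref. [6], for sufficiently heavy down spins. Case 3 includes equal hoppings $t_\uparrow=t_\downarrow$, at sufficiently large $U$.

For small $\beta$ and $m\neq0$, the roots of Eq. (2) are

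$$
x_1=-\beta\rho_0^2/m+O(\beta^2),\qquad x_2=m+O(\beta). \tag{5}
$$

In cases 2 and 3, each of the following is thus the unrestricted ground state in an open region of chemical potentials. The labels give the number and centers of the Fermi surfaces (FS), as in Ref. [6].

| | $\mu_\uparrow<0$ | $\mu_\uparrow>0$ |
|---|---|---|
| $m<0$ | gapped | 1-FS-$(K)$ |
| $0<m<1$ | 2-FS-$(K)$ | 1-FS-$(K)$ |
| $m>1$, $J>0$ | 2-FS-$(\Gamma,K)$ | 1-FS-$(\Gamma)$ |

The minimizer is unique, so $\rho_0$ varies continuously. The transitions across $\mu_\uparrow=0$ are therefore continuous Lifshitz transitions. So is the $K$-to-$\Gamma$ transition along $\mu_\uparrow=0$, which occurs exactly at $\mu_\downarrow=-t_\downarrow$.

The gapless states in the table have an incomplete breach. In the ordering $(B_\uparrow,A_\uparrow,A_\downarrow)$, the matrix $H(k)$ is tridiagonal, with nonzero off-diagonal entries when $x\ne0$. Its highest and lowest eigenvectors then have no zero component. The pair amplitude is consequently nonzero even where $n_\uparrow(k)-n_\downarrow(-k)=1$.

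For $m>m_c$ and $t\to0$, the maxima of $\Phi$ move to $q=\pm K$. By Theorem 2, the weight $|\hat u_q|^2$ of any minimizing sequence concentrates there as $t,\tau\to0$. This is three-sublattice, $120^\circ$ phase order. On the line $\mu_\uparrow=0$ it is gapless for $m<9$, by Theorem 1.

Reference [6] also reports lines of continuous $K$-to-$\Gamma$ transitions that end at a multicritical point. These lines cannot be strictly continuous.

**Theorem 3.** *Take any $U$, $t_\uparrow$, $t_\downarrow$ and $\tilde\epsilon$, with $\epsilon_b\ne0$. Suppose that for a uniform $\Delta>0$, Eq. (2) has the root $x=1$ or a double root in $(0,9)$. Then $\Delta$ is not a local minimum of $\Omega$, even among uniform fields.*

Indeed, $\partial_\Delta\det H=-2\epsilon_b\Delta\ne0$. The vanishing eigenvalue $E$ is therefore simple, and $\partial_\Delta E\ne0$. At each $k$, the trace of $|H(k)|$ is convex in $\Delta$. Its second difference with step $s$ is nonnegative everywhere. It is at least $cs$ at momenta near that root where $|E|\le c's$, for suitable $c,c'>0$. These momenta occupy an area at least of order $s\ln(1/s)$ at the van Hove level, and $\sqrt s$ at a double root. In both cases,

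$$
\Omega[\Delta+s]+\Omega[\Delta-s]-2\Omega[\Delta]\le 2s^2/U-c''s^2\ln(1/s)<0
$$

for small $s$, which proves the claim.

A continuous neck transition of a uniform paired ground state can thus occur only at the point $\epsilon_b=0$, $\mu_\downarrow=-t_\downarrow$. Theorem 2 shows that it does occur there in cases 2 and 3. Elsewhere the order parameter must jump, although a logarithmic divergence may produce only a very small jump. First-order transitions driven by van Hove singularities are familiar from other mean-field problems [11].

The stability found here comes from the sublattice structure. At small $\tau$, the pairing field pushes two quasiparticle bands away from the Fermi level and leaves a narrow third band. At $\mu_\uparrow=0$, that band is the down-spin dispersion sandwiched between an operator and its adjoint. A triangle inequality then bounds the energy of any texture by an average over plane waves. Off this line, we control the moving Fermi surface by adapting the positive-density Lieb-Thirring argument of Frank, Lewin, Lieb and Seiringer [12].

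Like Ref. [6], we work at zero temperature and omit Hartree shifts and fluctuations. We have not evaluated $\tau_0$, so Theorem 2 does not certify uniformity at the particular point $U=5$, $t_\uparrow=t_\downarrow=1$. It covers a strip around $\mu_\uparrow=0$ and does not treat states with two $\Gamma$-centered surfaces. Within that range, mixed geometry gives gapless paired states that no inhomogeneous pairing field can undercut.

## Supplemental Material

Below, $C$ and $c$ are positive constants that never depend on the field or its period. Operator inequalities are applied to the finite Bloch matrices of the supercell and then averaged.

### Comparison inequality of Theorem 1

We use

$$
\operatorname{tr}|H|=\frac2\pi\int_0^\infty\operatorname{tr}\ln|1+iH/\omega|\,d\omega .
$$

For $\epsilon_a=\epsilon_b=0$, eliminating the up spins gives

$$
\det(\omega+iH)=\det(\omega^2+t_\uparrow^2x)\det(\Sigma+iY),\qquad
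\Sigma=\omega+\omega\Delta^\dagger(\omega^2+t_\uparrow^2x)^{-1}\Delta>0 .
$$

Put $B=\Sigma^{-1/2}|Y|\Sigma^{-1/2}$. Then $\Sigma^{-1/2}Y\Sigma^{-1/2}=B^{1/2}ZB^{1/2}$ for a contraction $Z$. Its real eigenvalues $\lambda_j$ are those of $ZB$.

Weyl's majorant theorem [13] states that $\sum f(|\lambda_j|)\le\sum f(s_j)$, where $s_j$ are the singular values, whenever $f(e^s)$ is convex and increasing. With $f(\lambda)=\ln(1+\lambda^2)$ it gives

$$
\prod_j(1+\lambda_j^2)\le\det(1+BZ^\dagger ZB)\le\det(1+B^2).
$$

Hence $|\det(\Sigma+iY)|\le|\det(\Sigma+i|Y|)|$. For uniform $\Delta$, the operators $\Sigma$ and $Y$ commute and equality holds. ∎

### Proof of Theorem 2

Let $f$ and $\gamma$ be functions of $x$. Write $f_u=ufu^\dagger$ and $\nabla_qf=f(k+q)-f(k)$. Fourier transformation and evenness in $k$ give

$$
\operatorname{tr}\gamma(f_u-f)=-\tfrac12\sum_q|\hat u_q|^2\langle\nabla_q\gamma\,\nabla_qf\rangle,\qquad
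\|f_u-f\|^2=\sum_q|\hat u_q|^2\langle(\nabla_qf)^2\rangle. \tag{S1}
$$

Sixfold symmetry and the Cauchy-Schwarz inequality give, respectively,

$$
\tfrac12\langle\nabla_q\gamma\,\nabla_qx\rangle=\tfrac16[9-x(q)]\,\langle(x-3)\gamma\rangle, \tag{S2}
$$

$$
|\langle\nabla_q\gamma\,\nabla_qf\rangle|\le C\,[9-x(q)]\,\|\partial_k\gamma\|\,\|\partial_kf\|. \tag{S3}
$$

In particular, $\Phi(0)-\Phi(q)=\frac12\langle\nabla_qz\,\nabla_q|x-m|\rangle$. By (S3), changing $z$ or $|x-m|$ slightly in the Sobolev norm $H^1$ changes the sum in Eq. (4) by a small multiple of $\mathcal D$. For the same reason, $J$ is continuous in $(t,m)$.

Rotate the down-spin component by $u$ and put $y=x-m$. Then

$$
H=H_1+\tau\operatorname{diag}(0,0,y_u)-\mu_\uparrow,\qquad
H_1=\begin{pmatrix}0&th&\rho\\ th^\dagger&0&0\\ \rho&0&0\end{pmatrix}.
$$

Split $\Omega=\Omega_0+R$, where

$$
\Omega_0=\operatorname{tr}\rho^2-\operatorname{tr}\sqrt{t^2x+\rho^2},\qquad
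R=-\tfrac12\big(\operatorname{tr}|H|-\operatorname{tr}|H_1|\big).
$$

Then $|R|\le C\tau$. We may assume $\rho\le1$, because truncating $\rho$ at 1 lowers $\Omega$ by at least $\|(\rho-1)_+\|^2$.

Let $\delta=\rho-\rho_0$. For a functional $F$, define its excess

$$
[F]=F(\rho,u)-F(\rho_0,1)-F'\operatorname{tr}\delta ,
$$

where $F'$ is the derivative along uniform amplitudes at $\rho_0$. On uniform fields $\Omega$ is differentiable, since the Fermi surfaces have zero area.

**Step 1: amplitude.** We use convexity in $\rho^2$, as in Ref. [9]. For $0<A\le\Lambda$, the second derivative of $-\operatorname{tr}\sqrt A$ in a direction $V$ is at least $\|V\|^2/(4\Lambda^{3/2})$. So $\Omega_0$ is uniformly convex in $\rho^2$, with its minimum at $\rho_*^2$.

It follows that $\rho_0\to\rho_*$ and $\Omega_0'\to0$ as $\tau\to0$, uniformly on $\mathcal P$. Since $|\rho^2-\rho_0^2|\ge\rho_0|\delta|$, for small $\tau$ we obtain

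$$
[\Omega_0]\ge c_1\|\delta\|^2,\qquad R'=-\Omega_0'=o(1). \tag{S4}
$$

**Step 2: large local deviations.** Let $\kappa>0$ be the constant chosen in Step 3. Reset $\rho_i$ to $\rho_0$ wherever $|\delta_i|>\kappa$, keeping $u$ fixed. The affected fraction of sites is $p\le\|\delta\|^2/\kappa^2$. This changes $H$ and $H_1$ by the same operator, of norm at most 1 and rank at most $2p$ per cell.

We claim that $R$ changes by at most $C\sqrt\tau\,p$. Let $F(E)=\sqrt{E^2+\tau}$. The function $F(E)-|E|$ has total variation $2\sqrt\tau$. By eigenvalue interlacing, its trace changes by at most $4\sqrt\tau\,p$, both for $H$ and for $H_1$.

For the smooth part, the representation

$$
\frac{dF}{dE}=\frac2\pi\int_0^\infty\operatorname{Re}\,\big(E+i\sqrt{\tau+\omega^2}\big)^{-1}d\omega
$$

shows that $dF/dE$ is operator Lipschitz with constant $\tau^{-1/2}$. Since $H-H_1$ has norm $O(\tau)$, the difference $\operatorname{tr}F(H)-\operatorname{tr}F(H_1)$ changes by at most $C\sqrt\tau\,p$. This proves the claim.

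The term $R'\operatorname{tr}\delta$ changes by at most $|R'|p$. Both errors are $o(1)\|\delta\|^2$ and are absorbed by (S4). It remains to bound $[R]$ from below when $|\delta_i|\le\kappa$ everywhere.

**Step 3: separation of bands.** For a periodic operator $A$, let $A_r$ be the function $i\mapsto A_{i,i+r}$. Define

$$
|A|_\infty=\sum_r\sup_i|A_r(i)|,\qquad |A|_2=\sum_r\|A_r\| .
$$

These dominate the operator norm and $\|\cdot\|$, respectively. The first is submultiplicative, and $|AB|_2,|BA|_2\le|A|_\infty|B|_2$.

At $\delta=0$, the bands of $H_1$ are $0$ and $\pm\sqrt{t^2x+\rho_0^2}$. On contours around them the resolvent has an analytic symbol. Its norm $|\cdot|_\infty$ is therefore bounded, uniformly on $\mathcal P$ and down to $t=0$. For a small fixed $\kappa$ and small $\tau$, the Neumann series in $\delta$ and $\tau y_u$ converges. It yields the three band projectors $\Pi_\pm,\Pi_0$ of $H'=H+\mu_\uparrow$.

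Let $\iota$ embed the $B$ sublattice. Then $W=\Pi_0\iota(\iota^\dagger\Pi_0\iota)^{-1/2}$ is an isometry onto the middle band. The inverse square root has a similar expansion around $\iota^\dagger\Pi_0\iota=(1+t^2x/\rho_0^2)^{-1}$, after reducing $\kappa$ if necessary. Define

$$
S=\operatorname{tr}H'(\Pi_+-\Pi_-),\qquad t^2\tau M=W^\dagger H'W .
$$

Then

$$
\operatorname{tr}|H|=S+t^2\tau\operatorname{tr}|M-\beta| . \tag{S5}
$$

Both $S$ and $W^\dagger H'W$ are smooth in $t$, $\tau$, $\delta$ and $v=y_u-y$, with $v$ treated as an independent bounded variable. They have the following symmetries.

- Reversing the sign of the $B$ component shows that both are even in $t$.
- Reversing the sign of the $A_\uparrow$ component shows that $S$ is even in $\tau$.
- The operator $W^\dagger H'W$ vanishes at $t=0$ and at $\tau=0$.
- At $t=0$ the phase $u$ can be gauged away, so $S$ is then independent of $u$.

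At $\tau=\delta=0$, the down-spin component of $W$ is $-tg$, where $g=h(t^2x+\rho_0^2)^{-1/2}$. Taylor's formula therefore gives

$$
S=\operatorname{tr}|H_1|+\tau^2S_0(\delta)+t^2\tau^2S_1(\delta,v),\qquad
M=g^\dagger y_ug+N(\delta,v).
$$

The functions $S_0,S_1,N$ have uniformly bounded derivatives. Moreover, $N(0,v)$ and its $v$-derivatives are $O(\tau)$.

Each derivative in $(\delta,v)$ is a convergent sum of products that contain each direction of differentiation once. First derivatives are thus bounded in $|\cdot|_2$. The trace of a second derivative against a bounded operator is bounded by the product of the norms $\|\cdot\|$ of the two directions.

We have $\|v\|^2,|v|_2^2\le C\mathcal D$. At the uniform state, a term linear in $\delta$ is a multiple of $\operatorname{tr}\delta$. A term linear in $v$ has the form $\operatorname{tr}\gamma v$, with $\gamma$ a function of $x$. By (S1) and (S2) it is at most $C\sup|\gamma|\,\mathcal D$.

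Hence, for any fixed function $\sigma$ of $x$ with $|\sigma|\le1$,

$$
\begin{aligned}
\big|\,[S-\operatorname{tr}|H_1|]\,\big|&\le C\tau^2\|\delta\|^2+Ct^2\tau^2\mathcal D,\\
\big|\,[\operatorname{tr}\sigma N]\,\big|&\le C\big(\|\delta\|^2+\|\delta\|\sqrt{\mathcal D}+\tau\mathcal D\big),\\
|N-N(0,0)|_2&\le C\big(\|\delta\|+\tau\sqrt{\mathcal D}\big).
\end{aligned}\tag{S6}
$$

It now suffices to prove, for each small $\varepsilon>0$ and then sufficiently small $\tau$ and $\beta$, that

$$
\big[\operatorname{tr}|M-\beta|\big]\le-\sum_q|\hat u_q|^2[\Phi(0)-\Phi(q)]+C\varepsilon\mathcal D+C\varepsilon^{-1}\|\delta\|^2. \tag{S7}
$$

Indeed, choose $\varepsilon$ with $C\varepsilon<\eta/2$. The last term enters $\Omega$ multiplied by $t^2\tau/2$, and (S4) absorbs it for small $\tau$. Since $\Omega'=0$, this gives Eq. (4).

For a plane wave, (S5) and $M=g^\dagger y_ug+O(\tau)$ directly give the last statement of the theorem.

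**Step 4: the line $\beta=0$.** By Theorem 1, replacing $y$ with $|y|$ gives a lower bound on $R$ that is exact on uniform fields. We make this replacement.

Step 3 still applies, with the operator norm and $\|\cdot\|$ in place of $|\cdot|_\infty$ and $|\cdot|_2$. Now $v=|y|_u-|y|$, and (S1) gives $\|v\|^2\le2\mathcal D$. The coefficients $\gamma$ are smooth functions of $x$ and $|y|$, so (S3) bounds the terms linear in $v$. Thus the first two lines of (S6) hold with $\sigma=1$.

The operator $H'$ is now nonnegative on the $B_\uparrow\oplus A_\downarrow$ subspace. It has at most one negative eigenvalue per cell, and the lower band accounts for it. Hence $M\ge0$ and

$$
\operatorname{tr}|M|=\operatorname{tr}gg^\dagger|y|_u+\operatorname{tr}N .
$$

Since $gg^\dagger\to z$ in $H^1$ as $\tau\to0$, Eqs. (S1), (S3) and (S6) give (S7). This argument includes the van Hove level $m=1$.

**Step 5: small $\beta$, with $m\ne0,1,9$.** Keep the original $y$, and let $e=(x-x_1)(x-x_2)$ with the roots (5). A subscript 0 on an operator denotes its value at the uniform state. Dividing $\det H=-t^2\tau e$ by the two outer eigenvalues gives

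$$
M_0-\beta=\frac{1+O(\tau)}{t^2x+\rho_0^2}\;e .
$$

Choose a smooth cutoff $0\le\phi\le1$, a fixed function of $x/\varepsilon^2$, equal to 0 for $x\le\varepsilon^2$ and to 1 for $x\ge2\varepsilon^2$. Split $M-\beta=M_1+M_2$ with

$$
M_1=(1-2\varepsilon)\,\phi g^\dagger(x-x_2)_u\,g\phi .
$$

Then $M_{1,0}=\theta\,(M_0-\beta)$, where

$$
\theta=(1-2\varepsilon)\,\phi^2\,\frac{x}{x-x_1}\,[1+O(\tau)] .
$$

For $\tau\ll\varepsilon$ and $|\beta|\ll\varepsilon^3$, we have $0\le\theta\le1-\varepsilon$. So $M_{2,0}/e\ge c\varepsilon$. The triangle inequality $\operatorname{tr}|M-\beta|\le\operatorname{tr}|M_1|+\operatorname{tr}|M_2|$ is therefore an equality at the uniform state.

For $M_1$, separate $x-x_2$ into its positive and negative parts. This gives

$$
\operatorname{tr}|M_1|\le(1-2\varepsilon)\operatorname{tr}\big(\phi^2gg^\dagger|x-x_2|_u\big),
$$

again with equality at the uniform state. The function $(1-\phi^2)gg^\dagger$ has $H^1$ norm $O(\varepsilon^2)$. By (S1) and (S3), for small $\tau$ and $\beta$,

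$$
\operatorname{tr}|M_1|-\operatorname{tr}|M_{1,0}|\le-\sum_q|\hat u_q|^2[\Phi(0)-\Phi(q)]+C\varepsilon\mathcal D. \tag{S8}
$$

For $M_2$, the perturbation is

$$
w=M_2-M_{2,0}=g^\dagger vg-(1-2\varepsilon)\phi g^\dagger vg\phi+N-N(0,0).
$$

The symbol of $g(1-\phi)$ is supported within $C\varepsilon$ of the zone corners. Its $j$th derivatives are $O(\varepsilon^{1-j})$. Rescaling its Fourier integral gives $|g(1-\phi)|_\infty\le C\varepsilon$. With (S6), this implies

$$
|w|_2\le C\big(\varepsilon\sqrt{\mathcal D}+\|\delta\|\big).
$$

Let $\sigma=\operatorname{sgn}e$. The lemma below gives

$$
\operatorname{tr}|M_2|-\operatorname{tr}|M_{2,0}|\le\operatorname{tr}\sigma w+C\varepsilon\mathcal D+C\varepsilon^{-1}\|\delta\|^2 .
$$

The terms of $\operatorname{tr}\sigma w$ that do not involve $N$ equal $\operatorname{tr}\gamma v$, with $\gamma=\sigma gg^\dagger[1-(1-2\varepsilon)\phi^2]$. Since $\sup|\gamma|\le C\varepsilon$, they contribute at most $C\varepsilon\mathcal D$.

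The terms involving $N$ are controlled by (S6). Their part linear in $\delta$ is exactly the uniform derivative of $\operatorname{tr}|M-\beta|$ that is subtracted in the excess. Adding (S8) proves (S7). ∎

### Energy cost of perturbing the Fermi sea

The following proof adapts Ref. [12] to our dispersion. Its first estimate uses Rumin's method [14].

**Lemma.** *Let $x_2$ range over a compact set avoiding $0,1,9$, and let $|x_1|$ be sufficiently small. Let $A$ be a bounded function of $x$ with $A/e\ge\lambda>0$. Then every periodic Hermitian $w$ satisfies*

$$
\operatorname{tr}|A+w|\le\operatorname{tr}|A|+\operatorname{tr}(w\operatorname{sgn}e)+C|w|_2^2/\lambda .
$$

*Proof.* Let $Q$ be the negative spectral projector of $A+w$ minus that of $A$. Decompose $Q$ into blocks according to the sign of $e$. Then $0\le Q_{++}\le1$ and $0\le-Q_{--}\le1$, and

$$
\mathcal E:=\operatorname{tr}|e|(Q_{++}-Q_{--})=\operatorname{tr}|e|Q^2 .
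$$

We have

$$
\operatorname{tr}|A+w|-\operatorname{tr}|A|-\operatorname{tr}(w\operatorname{sgn}e)=-2\operatorname{tr}AQ-2\operatorname{tr}wQ\le-2\lambda\mathcal E+2|w|_2\sup_r\|Q_r\| .
$$

It suffices to show that $\|Q_r\|^2\le C\mathcal E$ for every $r$.

Let $G$ be $Q_{++}$ or $-Q_{--}$, and put $n_i=G_{ii}$. The zone fraction with $|e|\le s$ is at most $Cs$, because both roots avoid the van Hove level and each other. If $P_s$ projects onto $|e|>s$, the triangle inequality gives

$$
\sqrt{n_i}\le\sqrt{Cs}+\sqrt{(P_sGP_s)_{ii}} .
$$

Therefore

$$
\operatorname{tr}|e|G=\int_0^\infty\operatorname{tr}P_sGP_s\,ds\ge\operatorname{tr}\int_0^\infty\big(\sqrt n-\sqrt{Cs}\big)_+^2ds=\frac{\|n\|^2}{6C}.
$$

Since $|G_{i,i+r}|^2\le n_in_{i+r}$, this bounds the diagonal blocks.

For the off-diagonal blocks, apply Parseval's identity in $i$ and then Cauchy-Schwarz in $k$. Their contribution to $\|Q_r\|^2$ is at most $2\mathcal E\sup_q\mathcal L(q)$, where

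$$
\mathcal L(q)=\left\langle\frac{\mathbb 1[e(k)e(k+q)<0]}{|e(k)|+|e(k+q)|}\right\rangle .
$$

By compactness, it is enough to bound this integral near each $(k,q,x_2)$ at $x_1=0$, uniformly for nearby parameters. This is immediate unless $e$ vanishes at both $k$ and $k+q$. Three cases remain.

*(i) Both points lie on the regular curve $x=x_2$.* Suppose first that the two gradients are not antiparallel. Then both functions increase along a common direction. On each line in that direction, their signs differ only between their zeros. If these are a distance $d$ apart, the denominator there is at least $cd$. Each line integral is thus bounded.

Suppose next that the gradients are antiparallel. Integration along the common normal gives at most $C\ln(2+1/|d(s)|)$, where $d(s)$ is the signed separation of the two curves at transverse coordinate $s$. The curves are closed, contractible and analytic. They cannot coincide, because $e$ has the same sign just inside every component of $x=x_2$, which would make the gradients parallel. Some derivative $d^{(n)}$ is therefore bounded away from zero, also for nearby parameters. The set $|d|\le\xi$ then has length at most $C\xi^{1/n}$, so the logarithm has a uniformly bounded integral.

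*(ii) One point, say $k$, is a zone corner and the other lies on $x=x_2$.* Use $b=x(k+q)-x_2$ and a coordinate $s$ along its level lines. Since $x$ has a nondegenerate minimum at the corner, $\partial_s^2x(k)\ge c$ nearby. Hence $\int|x(k)-x_1|^{-1/3}ds\le C$. The integrand of $\mathcal L$ is at most $C|x(k)-x_1|^{-1/3}|b|^{-2/3}$, so its integral is uniformly bounded.

*(iii) Both points are zone corners.* The signs can differ only if $x_1>0$ and one point lies in a pocket $x<x_1$. Rescale momenta by $\sqrt{x_1}$ and $e$ by $x_1$, which leaves the integral unchanged. As $x_1\to0$, the two functions converge smoothly on compact sets to translates of one quadratic function with a circular zero set. If the rescaled translation is large, the denominator is bounded below on both pockets. Otherwise the argument of case (i) applies to two circles. ∎

### Explicit parameter ranges

Counting closed walks on the triangular lattice gives

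$$
\langle x\rangle=3,\qquad\langle(x-3)^2\rangle=6,\qquad\langle(x-3)^3\rangle=12 .
$$

The region $x<1$ consists of two triangles that together fill a quarter of the zone. On them each $|k\cdot a_j|$, reduced to $(0,\pi)$, has probability density $2s/\pi^2$. Its cosine thus has mean $-4/\pi^2$, and

$$
\nu:=\langle(1-x)_+\rangle=6/\pi^2-1/2<0.108 .
$$

Put $G(m)=\langle(3-x)(m-x)_+\rangle$. Then $G(0)=0$, $G(9)=6$ and

$$
0\le G'\le\tfrac12\langle|x-3|\rangle\le\sqrt6/2,
$$

with $G'>0$ on $(0,9)$.

*Case 1.* For $m\le0$ we have $\nabla_qz\,\nabla_q|x-m|\ge(\min dz/dx)(\nabla_qx)^2$, so $J>0$. Continuity extends this to small positive $m$.

*Case 2.* Let $d=\rho_*^2/t^2$. Jensen's inequality in the gap equation gives $d\ge1/(4t^2)-3\ge13/4$. The function $\zeta=\rho_*^2z=dx/(x+d)$ has slope between 0 and 1. Hence

$$
\nabla_q\zeta\,\nabla_q\min(x,m)\le\nabla_qx\,\nabla_q\min(x,m).
$$

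Using $|x-m|=x+m-2\min(x,m)$ and (S2), we obtain

$$
6\rho_*^2J\ge\langle(x-3)\zeta\rangle-2G(m).
$$

By Cauchy-Schwarz and the moments above,

$$
\langle(x-3)\zeta\rangle=\frac{d^2}{d+3}\Big\langle\frac{(x-3)^2}{x+d}\Big\rangle\ge\frac{6d^2}{(d+3)(d+5)}>1.22 .
$$

For $m\le6/5$, we have $2G(m)\le6\nu+\sqrt6/5<1.14$. Thus $J>0$.

*Case 3.* At $t=0$ we have $z=4x$, and (S2) gives

$$
\Phi(0)-\Phi(q)=\tfrac23[9-x(q)]\,\langle(x-3)|x-m|\rangle=\tfrac43[9-x(q)]\,[3-G(m)] .
$$

So $m_c$ is the unique solution of $G=3$, and the bound on $G'$ gives $\sqrt6\le m_c\le9-\sqrt6$. For $m>m_c$, the maxima of $\Phi$ lie at $x(q)=0$, that is, at $q=\pm K$. Continuity extends the sign of $J$ to small $t$.

*Pairing at the parameters of Ref. [6].* Take $U=5$, $t_\uparrow=t_\downarrow=1$, $\tilde\epsilon=\mu_\uparrow=0$ and $\mu_\downarrow=-1$. With $Y$ replaced by $|Y|$, the negative eigenvalue $-E$ obeys $E^2=x+\Delta^2E/(E+|Y|)$. The normal state is therefore unstable if

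$$
\langle1/f\rangle>2/U=0.4,\qquad f=\sqrt x+|x-1| .
$$

On $x<1$ we have $f\le5/4$, which contributes at least $0.2$.

On $x>1$, put $s=x-1$, so that $f\le\frac43s+\frac{13}{12}$. Restricted to this region, the moments of $s$ of orders 0 and 1 are $3/4$ and $2+\nu$. The second moment is at least $10-\nu$, and the third is at most $56+\nu$. With $p=1-s/7$, Cauchy-Schwarz bounds the contribution of this region from below by

$$
\frac{\langle p\,\mathbb 1_{x>1}\rangle^2}{\langle p^2f\,\mathbb 1_{x>1}\rangle}\ge\frac{0.448^2}{0.95}>0.21 .
$$

Hence $\langle1/f\rangle>0.41$. By continuity, the instability persists for $\mu_\downarrow$ near $-1$.
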